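\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\da}{\dagger}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HJ}{H^J(W)}
\newcommand{\Hmu}{H^{\mu}}
\newcommand{\Hnu}{H^{\nu}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\inv}{\operatorname{inv}}

\title{A Kazhdan--Lusztig generator for the Schur--Weyl kernel of parabolic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

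\begin{abstract}
A parabolic Hecke algebra of type A acts on a tensor product of $d$ quantum symmetric powers of the vector representation of $U_q(gl_N)$. For $d=N+1$, two generators of the kernel have been conjectured, one diagrammatic and one taken from a Kazhdan--Lusztig basis. We prove that they are equal, central, and generate the kernel. This settles conjectures of Cramp\'e--Poulain d'Andecy and of Guilhot--Poulain d'Andecy. The conjectures were made in the semisimple case, and we prove them over every ring on which the algebra is defined. For all larger $d$ we give a basis of the kernel over any such ring, and show that the same element is still a generator when the quantum characteristic exceeds a sharp bound independent of $d$. We also determine the cell orders of the basis involved for an arbitrary Coxeter group.
\end{abstract}

\section{Introduction}

Let $W$ be a Coxeter group and $W_J$ a finite parabolic subgroup. Cutting the Hecke algebra $H(W)$ by the $q$-symmetriser $e_J$ of $W_J$ produces the parabolic Hecke algebra
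\[\HJ=e_JH(W)e_J\,,\]
which goes back to \cite{CIK71,Cur85}. When $W=S_n$ and $W_J$ is the Young subgroup of a composition $\mu=(\mu_1,\dots,\mu_d)$, we write $e_\mu$ for the idempotent and $\Hmu$ for the algebra. This is the fused Hecke algebra of Cramp\'e and Poulain d'Andecy \cite{CP23}. It acts on
\begin{equation}\label{intro_space}
S_q^{\mu_1}V\otimes\dots\otimes S_q^{\mu_d}V\,,\qquad \dim V=N\,,
\end{equation}
and for generic $q$ its image is the centraliser of $U_q(gl_N)$. To describe this centraliser as a quotient of $\Hmu$, one needs generators for the kernel $I^\mu_N$ of the action, which is non-zero exactly when $d>N$.

For $\mu=(1,\dots,1)$, the kernel is generated by the $q$-antisymmetriser $a$ on $N+1$ letters, for every value of $q$ \cite{Har99}. For a general $\mu$ with $d=N+1$ parts, two substitutes for $a$ have been proposed:
\[X^\mu_N=e_\mu T_\gamma\, a\, T_\gamma^{-1}e_\mu\qquad\text{and}\qquad Y^\mu_N=e_\mu C^\da_{\tilde w}e_\mu\ .\]
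The permutations $\gamma$ and $\tilde w$ are recalled in Sections \ref{subsec_not} and \ref{subsec_first}. The first element antisymmetrises one strand from each block. It was conjectured in \cite[\S 9]{CP23} to generate $I^\mu_N$ and to be central. The second belongs to a Kazhdan--Lusztig basis $\{e_JC^\da_xe_J\}$ constructed by Guilhot and Poulain d'Andecy. They conjectured that each of the two elements generates $I^\mu_N$ and that $X^\mu_N=Y^\mu_N$ \cite[Conjecture 6.11]{GPA26}.

These conjectures were stated in the semisimple situation, where the following cases were known. Generation by $X^\mu_N$ was proved in \cite{CP23} when $N=2$, when all parts of $\mu$ are at most $2$, and when a single part exceeds $1$. The equality $X^\mu_N=Y^\mu_N$ was proved in \cite[Proposition 6.15]{GPA26} when $N\leq 2$ and when $\mu=(\mu_1,1,\dots,1)$. Presentations of particular centralisers are given in \cite{LZ08,PZ24}. Without semisimplicity, even a linear basis of $I^\mu_N$ was left as a question in \cite[Remark 6.4]{GPA26}.

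Our approach is to compare $\Hmu$ with $\Hnu$, where $\nu$ is obtained by subtracting $1$ from each of the $N+1$ parts of $\mu$. Inserting $N+1$ antisymmetrised strands gives a linear map $\Theta:\Hnu\to\Hmu$ sending the unit to $X^\mu_N$. This map multiplies the canonical trace by a constant. From that identity we get the centrality of $X^\mu_N$ and its eigenvalues. The eigenvalues show that $\Theta$ becomes an isometry as $q\to0$, and this forces $\Theta$ to respect the Kazhdan--Lusztig bases.

\paragraph{Content of the paper.} Let $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$. The algebra $\Hmu$ is defined over any commutative ring $R$ in which $q$ and all $[\mu_i]!$ are invertible. Over such a ring, we prove the following.
\begin{itemize}
\item Let $d=N+1$. For all $N$ and $\mu$, we have $X^\mu_N=Y^\mu_N$, and this element is central and generates $I^\mu_N$ (Theorem \ref{theo_main}). More generally, $\Theta$ maps the whole Kazhdan--Lusztig basis of $\Hnu$ onto that of $I^\mu_N$. For generic $q$, the eigenvalue of $X^\mu_N$ in the irreducible representation labelled by $\lambda$ is
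\[\prod_{i=1}^{N+1}\frac{[\lambda_i+N+1-i]}{[\mu_i]}\ .\]
\item For every $d$, the basis of $I^\mu_N$ found in \cite{GPA26} in the semisimple case is a basis over $R$ (Proposition \ref{prop_basis}). This is a short deduction from \cite{Har99}.
\item Let $\mu$ be a partition with $d\geq N+2$ parts, and $m=\mu_1+\dots+\mu_{N+1}$. The element attached to the first $N+1$ blocks generates $I^\mu_N$ as soon as $[m]!$ is invertible in $R$. The bound is sharp for every $N$ and every $\mu\neq(1,\dots,1)$, since generation fails in quantum characteristic $m$ (Theorem \ref{theo_alld}).
\end{itemize}
We also prove a result for arbitrary $W$: the cell orders of the basis $\{e_JC^\da_xe_J\}$ are the restrictions of those of $W$ (Theorem \ref{theo_cells}). In \cite{GPA26} only one implication was obtained, and the cells were identified under an irreducibility hypothesis.

Several ingredients have known counterparts. In the semisimple case, an isomorphism between $I^\mu_N$ and $\Hnu$, and the reduction of general $d$ to $d=N+1$, are in \cite{CP23}. The adjoint of $\Theta$ is a version of the transfer map between $q$-Schur algebras \cite{Lus00}. The numerator of the eigenvalue above is that of the quantum Capelli element \cite{NUW94}. The compatibility of $\Theta$ with the bases parallels that of the transfer map with canonical bases \cite{SV00}, and the stability of the dual canonical basis of quantum matrices under the quantum determinant \cite{Zha04} (see \cite{Bru06} for the link with Kazhdan--Lusztig polynomials). These results guided us, but the proofs below do not use them. Recognising a canonical basis element by its norm is an idea of Kashiwara and Lusztig, see \cite[\S 14.2]{Lus93}.

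\paragraph{Organisation.} Section \ref{sec_prel} fixes notations and lists the results we quote. Section \ref{sec_general} deals with arbitrary Coxeter groups. The map $\Theta$ is studied in Section \ref{sec_typeA}, and the theorems on the kernel are proved in Section \ref{sec_SW}.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Preliminaries and notations}\label{sec_prel}

Our conventions are those of \cite{GPA26}. We set $\cZ=\mathbb{Z}[q,q^{-1}]$ and
\[\{k\}=q^{k-1}[k]=1+q^2+\dots+q^{2(k-1)}\ .\]

\subsection{Hecke algebras and Kazhdan--Lusztig bases}

Let $(W,S)$ be a Coxeter system with length function $\ell$ and Bruhat order $\leq$. The Hecke algebra $H(W)$ has a standard basis $\{T_w\}$ over $\cZ$, with $(T_s-q)(T_s+q^{-1})=0$ for $s\in S$. It has two ring involutions sending $q$ to $q^{-1}$: the bar involution $T_s\mapsto T_s^{-1}$, and $\da:T_s\mapsto -T_s$. The Kazhdan--Lusztig element $C_w$ is the bar-invariant element of the form $T_w+\sum_{z<w}p_{z,w}T_z$ with $p_{z,w}\in q^{-1}\mathbb{Z}[q^{-1}]$, and $C^\da_w$ is its image under $\da$. By \cite{KL79},
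\begin{equation}\label{CsCw}
C_sC_w=\begin{cases}[2]\,C_w & \text{if $sw<w$,}\\[0.3em]
C_{sw}+\sum_{z<w,\ sz<z}m_{z,w}C_z & \text{if $sw>w$,}\end{cases}
\end{equation}
and similarly on the right. Here $m_{z,w}$ is the coefficient of $q^{-1}$ in $p_{z,w}$. It vanishes unless $\ell(w)-\ell(z)$ is odd, and it is non-negative for every Coxeter group \cite[Corollary 1.2]{EW14}.

Let $\iota$ be the linear antiautomorphism $T_w\mapsto T_{w^{-1}}$, and let $\tau$ be the trace given by $\tau(T_xT_y)=\delta_{xy,1}$. The standard basis is orthonormal for the bilinear form
\[\langle h,h'\rangle=\tau\bigl(h\,\iota(h')\bigr)\ .\]

\subsection{Parabolic Hecke algebras}

Let $J\subset S$, possibly empty, with $W_J$ finite. Put $W_J(q^2)=\sum_{w\in W_J}q^{2\ell(w)}$ and extend the scalars to $A=\cZ[W_J(q^2)^{-1}]$. The idempotent
\[e_J=\frac{1}{W_J(q^2)}\sum_{w\in W_J}q^{\ell(w)}T_w\]
is fixed by $\iota$ and by the bar involution, and satisfies $T_se_J=e_JT_s=qe_J$ for $s\in J$. Let $X_{JJ}$ be the set of minimal-length representatives of $W_J\backslash W/W_J$. For $x\in X_{JJ}$, set
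\[t_x=e_JT_xe_J\qquad\text{and}\qquad B_x=e_JC^\da_xe_J\ .\]
We use the following facts from \cite[\S 3.2 and \S 4.2.1]{GPA26}. Both families are $A$-bases of $\HJ$, the elements $B_x$ are bar-invariant, and
\begin{align}
&B_x\in(-1)^{\ell(x)}t_x+\sum_{y\in X_{JJ},\ y<x}q\mathbb{Z}[q]\,t_y\,,\label{triang}\\
&e_JC^\da_we_J=0\quad\text{if $w\notin X_{JJ}$,}\label{vanish}\\
&t_x=\frac{W_L(q^2)}{W_J(q^2)^2}\sum_{w\in W_JxW_J}q^{\ell(w)-\ell(x)}T_w\,,\quad\text{where $L=J\cap xJx^{-1}$.}\label{tx}
\end{align}
We call $\{B_x\}$ the Kazhdan--Lusztig basis of $\HJ$; it is the second of the two bases in \cite{GPA26}. We denote by $\cM^J$ the $\cZ$-span of all $e_JT_we_J$, $w\in W$. Both $\{t_x\}$ and $\{B_x\}$ are $\cZ$-bases of $\cM^J$.

\subsection{The symmetric group}\label{subsec_prelA}

Let $\mu$ be a composition of $n$, with zero parts allowed. It cuts $\{1,\dots,n\}$ into consecutive blocks, whose stabiliser is $W_J=S_\mu$. We then write $e_\mu$, $\Hmu$, $\cM^\mu$ and $W_\mu(q^2)$. Let $K_{\lambda\mu}$ be the number of semistandard tableaux of shape $\lambda$ and weight $\mu$.

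\paragraph{Cells.} Let $sh(w)$ be the shape of $w\in S_n$ under the Robinson--Schensted correspondence. The two-sided Kazhdan--Lusztig order is given by dominance \cite{Gec06}:
\begin{equation}\label{dominance}
y\preceq_{\mathcal{LR}}w\quad\Longleftrightarrow\quad sh(y)\leq sh(w)\ .
\end{equation}
The set $X_{JJ}$ contains $K_{\lambda\mu}^2$ elements of shape $\lambda$ \cite[\S 5.2]{GPA26}.

\paragraph{Representations.} Over $\mathbb{Q}(q)$, the algebra $H(S_n)$ is split semisimple. Its irreducible modules $V_\lambda$, with characters $\chi_\lambda$, restrict to parabolic subalgebras by the same rules as for $S_n$. In particular $\dim e_\mu V_\lambda=K_{\lambda\mu}$, and the non-zero $e_\mu V_\lambda$ are the irreducible modules of the split semisimple algebra $\Hmu$. We have the hook formula
\begin{equation}\label{schur}
\tau=\sum_{\lambda\vdash n}\frac{\chi_\lambda}{\mathbf{s}_\lambda}\,,\qquad
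\mathbf{s}_\lambda=q^{-2\sum_i(i-1)\lambda_i}\prod_{\square\in\lambda}\{h(\square)\}\,,
\end{equation}
where $h(\square)$ is the hook length. See \cite[Chapters 7--10]{GP00} for these facts.

\section{The Kazhdan--Lusztig basis of a general parabolic Hecke algebra}\label{sec_general}

\subsection{A characterisation by the norm}

Applying the character $T_w\mapsto q^{\ell(w)}$ to (\ref{tx}) gives $\sum_{w\in W_JxW_J}q^{2(\ell(w)-\ell(x))}=W_J(q^2)^2/W_L(q^2)$. Hence
\begin{equation}\label{gram}
\langle t_x,t_y\rangle=\delta_{x,y}\,\frac{W_L(q^2)}{W_J(q^2)^2}\ .
\end{equation}
The diagonal values are units of $A$, since $W_L(q^2)$ divides $W_J(q^2)$. So for finite $W$, the pairing $(g,g')\mapsto\tau(gg')$ on $\HJ$ is \emph{perfect}: it identifies $\HJ$ with its dual over $A$.

Below, limits are taken along real values of $q$. By (\ref{gram}) and (\ref{triang}), both $\langle t_x,t_x\rangle$ and $\langle B_x,B_x\rangle$ tend to $1$ as $q\to0$.

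\begin{lemm}\label{lemm_norm}
Let $g\in\cM^J$ be bar-invariant, with $\langle g,g\rangle\to1$ as $q\to0$. Then $g=\pm B_x$ for some $x\in X_{JJ}$.
\end{lemm}
\begin{proof}
Write $g=\sum_x c_xt_x$ with $c_x\in\cZ$. Then $\langle g,g\rangle=\sum_xc_x^2\langle t_x,t_x\rangle$ is a sum of non-negative terms. So each $c_x$ is bounded near $0$, that is, $c_x\in\mathbb{Z}[q]$, and $\sum_xc_x(0)^2=1$. By (\ref{triang}), we have $g=\sum_xc'_xB_x$ with $c'_x\in\mathbb{Z}[q]$ and $c'_x(0)=\pm c_x(0)$. Bar-invariance forces each $c'_x$ to be constant. Thus one of them is $\pm1$ and the others are $0$.
\end{proof}

\subsection{Orders and cells}

The preorder $\preceq_{\mathcal{L}}$ on $W$ is generated by the relations $y\preceq_{\mathcal{L}}w$ whenever $C^\da_y$ occurs in $hC^\da_w$ for some $h\in H(W)$. Right multiplication gives $\preceq_{\mathcal{R}}$, and the two together generate $\preceq_{\mathcal{LR}}$. The basis $\{B_x\}$ of $\HJ$ defines in the same way three preorders on $X_{JJ}$, which we mark with a superscript $J$.

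Comparing these preorders requires ruling out cancellations caused by $e_J$. We do so by writing $e_J$, at $q=1$, as a limit of elements acting with non-negative coefficients.

\begin{theo}\label{theo_cells}
Let $W$ be any Coxeter group, $W_J$ a finite parabolic subgroup, and $\mathcal{X}$ one of $\mathcal{L},\mathcal{R},\mathcal{LR}$. For $y,w\in X_{JJ}$,
\[y\preceq^J_{\mathcal{X}}w\quad\Longleftrightarrow\quad y\preceq_{\mathcal{X}}w\ .\]
In particular, the left, right and two-sided cells of $\HJ$ are the non-empty intersections with $X_{JJ}$ of the corresponding cells of $W$.
\end{theo}
\begin{proof}
The direct implication is \cite[Proposition 4.9]{GPA26}. For the converse we may assume $J\neq\emptyset$. Put $G_z=(-1)^{\ell(z)}C^\da_z$. Apply $\da$ to (\ref{CsCw}), and use $C_s=[2]-C_s^\da$ and the parity condition on the $m_{z,x}$. This gives
\begin{equation}\label{CsG}
C_sG_x=\begin{cases}0& \text{if $sx<x$,}\\[0.3em]
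[2]\,G_x+G_{sx}+\sum_{z<x,\ sz<z}m_{z,x}G_z & \text{if $sx>x$,}\end{cases}
\end{equation}
and similarly on the right.

Specialise to $q=1$, and let $\cC\subset\mathbb{R}W$ be the cone of non-negative combinations of the $G_z$. By (\ref{CsG}), it is stable under left and right multiplication by $C_s=1+s$, and hence by
\[\theta=\frac{1}{|J|}\sum_{s\in J}\frac{1+s}{2}\ .\]
On the Euclidean space $\mathbb{R}W_J$, left multiplication by $\theta$ is an average of orthogonal projections. So it is symmetric with spectrum in $[0,1]$, and its fixed space is the intersection of their images, namely $\mathbb{R}e_J$. Therefore $\theta^k$ tends to the orthogonal projection of $1$ on $\mathbb{R}e_J$, which is $e_J$. It follows that $e_J\cC e_J\subset\cC$.

The coefficient of $G_w$ in $e_JG_we_J$ is $1$, as one sees by multiplying its expansion on both sides by $e_J$ and using (\ref{vanish}). Thus
\begin{equation}\label{cone}
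e_JG_we_J\in G_w+\cC\ .
\end{equation}

Suppose $y\preceq_{\mathcal{X}}w$. Since the $C_s$ generate $H(W)$, there is a chain from $w$ to $y$ in which each step is an occurrence in (\ref{CsG}) or its right-hand version. All non-zero coefficients there are positive at $q=1$. So there are products $h,h'$ of elements $C_s$ such that $G_y$ has a positive coefficient in $hG_wh'$. We can take $h'=1$ if $\mathcal{X}=\mathcal{L}$, and $h=1$ if $\mathcal{X}=\mathcal{R}$. By (\ref{cone}), $G_y$ also has a positive coefficient in $he_JG_we_Jh'$. By (\ref{vanish}), the coefficient of $B_y$ in
\[(e_Jhe_J)\,B_w\,(e_Jh'e_J)\]
is then non-zero at $q=1$, hence non-zero in $A$. This gives $y\preceq^J_{\mathcal{X}}w$.
\end{proof}

Together with (\ref{dominance}), this supplies the implication missing from \cite[Proposition 5.7]{GPA26}.
\begin{coro}
For $W=S_n$ and $y,w\in X_{JJ}$, we have $y\preceq^J_{\mathcal{LR}}w$ if and only if $sh(y)\leq sh(w)$.
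\end{coro}

\section{Adding a column in type A}\label{sec_typeA}

\subsection{Notations}\label{subsec_not}

Fix $N\geq1$ and put $r=N+1$. Let $\mu$ be a composition of $n$ with $d\geq r$ parts, all positive. The ring $A$ is obtained from $\cZ$ by inverting $[k]$ for $1\leq k\leq\max_i\mu_i$. We write $H=H(S_n)$ and
\[\nu=(\mu_1-1,\dots,\mu_r-1,\mu_{r+1},\dots,\mu_d)\ .\]
Let $H'\cong H(S_{n-r})$ be the subalgebra generated by $T_{r+1},\dots,T_{n-1}$. We regard $e_\nu$ and $\Hnu=e_\nu H'e_\nu$ as lying in $H'$, with scalars in $A$. Let $w_r$ be the longest element of $S_r$. The $q$-antisymmetriser
\[a=C^\da_{w_r}=\sum_{\sigma\in S_r}(-1)^{\ell(\sigma)}q^{\binom r2-\ell(\sigma)}T_\sigma\]
commutes with $H'$ and is fixed by $\iota$ and by the bar involution. For $i<r$, it lies in $(q-T_i)H$ and satisfies $T_ia=-q^{-1}a$. We have $a^2=[r]!\,a$.

Let $\gamma\in S_n$ send each $i\leq r$ to the first letter of the $i$-th block, and be increasing on $\{r+1,\dots,n\}$. This is the permutation $\gamma_\mu$ of \cite{GPA26}. It has minimal length in $\gamma(S_r\times S_{n-r})$. It also has minimal length in $S_\mu\gamma$, because $\gamma^{-1}$ is increasing on each block.

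\begin{defi}
We set $P=e_\mu T_\gamma a$, and for $h\in H'$,
\[\Theta(h)=P\,h\,T_{\gamma^{-1}}e_\mu\ \in\Hmu\ .\]
Following \cite{CP23,GPA26}, we also set $X^\mu_N=e_\mu T_\gamma\,a\,T_\gamma^{-1}e_\mu$.
\end{defi}
Note that $\iota(\Theta(h))=\Theta(\iota(h))$.

\paragraph{Tensor space.} Let $U$ be free with basis $u_1,\dots,u_d$. The algebra $H$ acts on the right of $U^{\otimes n}$, with $T_k$ acting on the factors $k,k+1$ by
\begin{equation}\label{action}
u_i\otimes u_j\ \mapsto\ \begin{cases}u_j\otimes u_i&\text{if $i<j$,}\\ q\,u_i\otimes u_i&\text{if $i=j$,}\\ u_j\otimes u_i+(q-q^{-1})\,u_i\otimes u_j&\text{if $i>j$.}\end{cases}
\end{equation}
For a word $\mathbf{j}$, let $u_{\mathbf{j}}$ be the corresponding pure tensor and $\inv(\mathbf{j})$ its number of inversions. For a composition $\alpha$ with $d$ parts, let $U_\alpha$ be the span of the words of weight $\alpha$, and let $b_\alpha$ be the weakly increasing one. Viewing words as functions, we have
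\[u_{b_\mu}T_y=q^{\ell(y)-\inv(b_\mu\circ y)}u_{b_\mu\circ y}\,,\]
and $\inv(b_\mu\circ y)$ is the minimal length in the coset $S_\mu y$. So $h\mapsto u_{b_\mu}h$ is an isomorphism of right modules from $e_\mu H$ to $U_\mu$. It identifies $\Hmu$, acting by left multiplication, with $\End_H(U_\mu)$.

For $\Sigma=\{i_1<\dots<i_r\}\subset\{1,\dots,d\}$, put $\omega_\Sigma=(u_{i_1}\otimes\dots\otimes u_{i_r})a$, and let $1_\Sigma\in\{0,1\}^d$ be the indicator of $\Sigma$. Abbreviate $\omega=\omega_{\{1,\dots,r\}}$. Every word of length $r$ is obtained from a weakly increasing one by applying some $T_\sigma$. The properties of $a$ then show that $a$ kills a word with a repeated letter, and sends any other word to a unit multiple of some $\omega_\Sigma$. Hence
\begin{equation}\label{Ua}
U_\mu\,a=\sum_{|\Sigma|=r}\omega_\Sigma\otimes U_{\mu-1_\Sigma}\ .
\end{equation}
Finally, $b_\mu\circ\gamma$ is the word $1,\dots,r$ followed by $b_\nu$. So, for $h\in H'$,
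\begin{equation}\label{Ph}
Ph\in e_\mu H\quad\text{corresponds to}\quad\omega\otimes u_{b_\nu}h\in U_\mu\ .
\end{equation}
In particular $Pe_\nu=P$. Using $\iota$, we get $\Theta(h)=\Theta(e_\nu he_\nu)$, and therefore $\Theta(\cM^\nu)\subset\cM^\mu$. From now on we restrict $\Theta$ to $\Hnu$.

\subsection{The map $\Theta$ and its adjoint}

\emph{For the rest of Section \ref{sec_typeA} we assume $d=r$}, and we abbreviate $X=X^\mu_N$.

The sum (\ref{Ua}) now has the single term $\omega\otimes U_\nu$, and the coefficient of $u_1\otimes\dots\otimes u_r$ in $\omega$ is a unit. By (\ref{Ph}), the map
\begin{equation}\label{bij}
e_\nu H'\to e_\mu Ha\,,\qquad h\mapsto Ph\,,
\end{equation}
is thus a bijection. For $g\in\Hmu$, there is therefore a unique $\phi(g)\in e_\nu H'$ such that
\[gP=P\phi(g)\ .\]
By uniqueness and $Pe_\nu=P$, we have $\phi(g)\in\Hnu$, and $\phi:\Hmu\to\Hnu$ is a morphism of unital algebras.

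\begin{prop}\label{prop_theta}
Let $g\in\Hmu$ and $h\in\Hnu$.
\begin{enumerate}
\item[(a)] We have $\overline{\Theta(h)}=\Theta(\overline h)$ and $\Theta(e_\nu)=X$.
\item[(b)] We have $\tau(\Theta(h))=c\,\tau(h)$, where $c=q^{\binom r2}\prod_{i=1}^r\{\mu_i\}^{-1}$ is a unit of $A$.
\item[(c)] We have $g\,\Theta(h)=\Theta(\phi(g)h)$ and $\Theta(h)\,g=\Theta(h\phi(g))$. In particular,
\[gX=\Theta(\phi(g))=Xg\ .\]
\end{enumerate}
\end{prop}
\begin{proof}
(a) We first show that $\overline P=P$. This was obtained by a braid computation in the proof of \cite[Proposition 6.13]{GPA26}; here is a shorter argument. The difference $\overline{T_\gamma}-T_\gamma$ is a combination of elements $T_y$ with $\ell(y)<\ell(\gamma)$. For such a $y$, the word $b_\mu\circ y$ has fewer inversions than $b_\mu\circ\gamma$. If its first $r$ letters were distinct, then sorting them, and sorting the remaining letters, would produce $b_\mu\circ\gamma$ without increasing the number of inversions. So two of them coincide, and $e_\mu T_ya=0$. This proves $\overline P=P$.

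Applying $\iota$ to $e_\mu\overline{T_\gamma}a=e_\mu T_\gamma a$ gives $a\,\overline{T_{\gamma^{-1}}}\,e_\mu=a\,T_{\gamma^{-1}}e_\mu$. Both claims follow, since $a$ commutes with $H'$ and $\overline{T_{\gamma^{-1}}}=T_\gamma^{-1}$.

(b) Let $x\in S_\mu$ and $y\in S_r\times S_{n-r}$. By the two minimality properties of $\gamma$,
\[\tau(T_xT_\gamma T_yT_{\gamma^{-1}})=\tau(T_{\gamma y}T_{\gamma^{-1}x})\ .\]
This is $1$ if $\gamma y=x^{-1}\gamma$, in which case $\ell(x)=\ell(y)$, and it is $0$ otherwise. Given $y$, such an $x$ exists exactly when $y$ fixes the word $b_\mu\circ\gamma$, that is, when $y\in\{1\}\times S_\nu$. Hence
\[\tau(e_\mu T_\gamma T_yT_{\gamma^{-1}}e_\mu)=\begin{cases}q^{\ell(y)}/W_\mu(q^2)&\text{if $y\in\{1\}\times S_\nu$,}\\ 0&\text{otherwise.}\end{cases}\]
So only the term $\sigma=1$ of $a$ contributes to $\tau(\Theta(h))$, and
\[\tau(\Theta(h))=q^{\binom r2}\,\frac{W_\nu(q^2)}{W_\mu(q^2)}\,\tau(e_\nu h)=c\,\tau(h)\ .\]

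(c) The first formula follows from the definition of $\phi$. Applying $\iota$ to it gives $\Theta(h)g=\Theta(h\phi'(g))$, where $\phi'=\iota\circ\phi\circ\iota$. By (b),
\[c\,\tau(\phi(g)h)=\tau(g\Theta(h))=\tau(\Theta(h)g)=c\,\tau(\phi'(g)h)\]
for all $h$. The trace pairing on $\Hnu$ is perfect, so $\phi'=\phi$.
\end{proof}

\subsection{Representations and eigenvalues}

In this subsection the scalars are $\mathbb{Q}(q)$. A partition $\lambda$ with $K_{\lambda\mu}\neq0$ has at most $r$ rows. Let $\Lambda$ be the set of those with exactly $r$ rows, and for $\lambda\in\Lambda$ let $\lambda^-$ be $\lambda$ without its first column. In a semistandard tableau of shape $\lambda\in\Lambda$ and weight $\mu$, the first column is $1,\dots,r$. Conversely, this column can be added to any semistandard tableau of weight $\nu$. Thus
\begin{equation}\label{kostka}
K_{\lambda\mu}=K_{\lambda^-\nu}\,,
\end{equation}
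and the $e_\nu V_{\lambda^-}$, for $\lambda\in\Lambda$, are all the irreducible $\Hnu$-modules.

\begin{prop}\label{prop_eigen}
For $\lambda\in\Lambda$, the pull-back of $e_\nu V_{\lambda^-}$ along $\phi$ is isomorphic to $e_\mu V_\lambda$. For every $\lambda$ with $K_{\lambda\mu}\neq0$, the element $X$ acts on $e_\mu V_\lambda$ by the scalar
\begin{equation}\label{kappa}
\kappa_\lambda=\prod_{i=1}^r\frac{[\lambda_i+r-i]}{[\mu_i]}\ .
\end{equation}
\end{prop}
\begin{proof}
Let $\lambda\in\Lambda$. There is only one way to remove a vertical strip of size $r$ from $\lambda$. So by the Pieri rule, $aV_\lambda\cong V_{\lambda^-}$ as an $H'$-module. In particular $HaV_\lambda=V_\lambda$. Using (\ref{bij}) and $Pe_\nu a=[r]!\,P$, we get
\[e_\mu V_\lambda=e_\mu HaV_\lambda=PV_\lambda=P\,e_\nu aV_\lambda\ .\]
So $v\mapsto Pv$ maps $e_\nu aV_\lambda$ onto $e_\mu V_\lambda$, and it is bijective by (\ref{kostka}). Since $gPv=P\phi(g)v$, the first claim follows.

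The central element $X$ acts on each non-zero $e_\mu V_\lambda$ by some scalar $k_\lambda$. By Proposition \ref{prop_theta}, $\tau(gX)=c\,\tau(\phi(g))$ for all $g\in\Hmu$. Expanding both sides with (\ref{schur}) and using the first claim, we obtain
\[\sum_{K_{\lambda\mu}\neq0}\frac{k_\lambda}{\mathbf{s}_\lambda}\,\chi_\lambda(g)=\sum_{\lambda\in\Lambda}\frac{c}{\mathbf{s}_{\lambda^-}}\,\chi_\lambda(g)\ .\]
The irreducible characters of $\Hmu$ are linearly independent. For $\lambda\notin\Lambda$ this gives $k_\lambda=0$, which agrees with (\ref{kappa}) since $\lambda_r=0$. For $\lambda\in\Lambda$, the hook lengths in the first column are the $\lambda_i+r-i$, and the others are those of $\lambda^-$. So
\begin{equation}\label{kappa2}
k_\lambda=c\,\frac{\mathbf{s}_\lambda}{\mathbf{s}_{\lambda^-}}=q^{-\binom r2}\prod_{i=1}^r\frac{\{\lambda_i+r-i\}}{\{\mu_i\}}\ .
\end{equation}
This equals $\kappa_\lambda$ because $\sum_i(\lambda_i+r-i)-\sum_i\mu_i=\binom r2$.
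\end{proof}

\begin{coro}\label{coro_isom}
Let $h\in\Hnu$. If $\langle h,h\rangle\to1$ as $q\to0$, then $\langle\Theta(h),\Theta(h)\rangle\to1$.
\end{coro}
\begin{proof}
Let $\varepsilon_\lambda$ be the primitive central idempotent of $\Hnu$ attached to $\lambda^-$. The quantity $\tau(\varepsilon_\lambda\iota(\varepsilon_\lambda))$ is a sum of squares in $\mathbb{Q}(q)$, not all zero. So $\varepsilon_\lambda\iota(\varepsilon_\lambda)\neq0$, which forces $\iota(\varepsilon_\lambda)=\varepsilon_\lambda$.

By Proposition \ref{prop_eigen}, the element $Z=\phi(X)$ equals $\sum_{\lambda\in\Lambda}\kappa_\lambda\varepsilon_\lambda$. Moreover $\phi$ is surjective over $\mathbb{Q}(q)$, since the irreducible $\Hnu$-modules pull back to distinct irreducible modules. Writing $h=\phi(g)$, we get $\phi(\Theta(h))=\phi(gX)=hZ$. Hence $\Theta(h)\Theta(\iota(h))=\Theta(hZ\iota(h))$, and Proposition \ref{prop_theta}(b) gives
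\[\langle\Theta(h),\Theta(h)\rangle=\sum_{\lambda\in\Lambda}c\,\kappa_\lambda\,\langle\varepsilon_\lambda h,\varepsilon_\lambda h\rangle\ .\]
For small real $q\neq0$, the numbers $\langle\varepsilon_\lambda h,\varepsilon_\lambda h\rangle$ are non-negative, with sum $\langle h,h\rangle$. By (\ref{kappa2}), each factor $c\,\kappa_\lambda=\prod_i\{\lambda_i+r-i\}/\{\mu_i\}^2$ tends to $1$. The result follows.
\end{proof}

\begin{exam}
Take $N=2$ and $\mu=(2,2,2)$. The set $\Lambda$ consists of $(4,1,1)$, $(3,2,1)$ and $(2,2,2)$. The corresponding eigenvalues of $X$ are $[6]/[2]^2$, $[5][3]/[2]^3$ and $[4][3]/[2]^2$.
\end{exam}

\subsection{Compatibility with the Kazhdan--Lusztig bases}

For $w\in S_n$, let $M(w)$ be the $r\times r$ matrix whose $(i,j)$ entry counts the letters of block $j$ sent by $w$ to block $i$. This identifies the double cosets of $S_\mu$ with the matrices over $\mathbb{Z}_{\geq0}$ whose row sums and column sums are given by $\mu$. For $x\in X_{JJ}$ with matrix $M$, we write $t_M$, $B_M$, $\ell(M)$ for $t_x$, $B_x$, $\ell(x)$. Since $x$ and $x^{-1}$ are increasing on each block,
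\begin{equation}\label{length}
\ell(M)=\sum_{i>i',\ j<j'}M_{ij}M_{i'j'}\ .
\end{equation}
The same notations apply to $\nu$. For $\sigma\in S_r$, let $\Pi_\sigma$ be the permutation matrix with entries $1$ in the positions $(\sigma(j),j)$. Let $\Pi=\Pi_{w_r}$ be the antidiagonal one.

\begin{theo}\label{theo_KL}
For every Kazhdan--Lusztig basis element $B_M$ of $\Hnu$, we have
\[\Theta(B_M)=B_{M+\Pi}\ .\]
\end{theo}
\begin{proof}
The element $\Theta(B_M)$ lies in $\cM^\mu$. It is bar-invariant by Proposition \ref{prop_theta}(a), and its norm tends to $1$ by Corollary \ref{coro_isom}. By Lemma \ref{lemm_norm}, $\Theta(B_M)=\epsilon B_{M'}$ for some matrix $M'$ and some sign $\epsilon$. We determine both at $q=1$.

Define a partial order on $r\times r$ matrices by
\[Q\trianglelefteq Q'\quad\Longleftrightarrow\quad\sum_{i\geq k,\ j\leq l}Q_{ij}\ \leq\sum_{i\geq k,\ j\leq l}Q'_{ij}\quad\text{for all $k,l$.}\]
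It is compatible with addition. By \cite[Theorem 2.1.5]{BB05}, $y\leq x$ implies $M(y)\trianglelefteq M(x)$, and likewise $\Pi_\sigma\trianglelefteq\Pi$ for all $\sigma$. By (\ref{triang}), the expansion of any $B_Q$ in the basis $\{t_{Q'}\}$ therefore has a greatest term for this order, namely $(-1)^{\ell(Q)}t_Q$.

If $x\in S_{n-r}$ has matrix $Q$, then $\gamma(\sigma\times x)\gamma^{-1}$ has matrix $Q+\Pi_\sigma$. So at $q=1$,
\[\Theta(t_Q)=\sum_{\sigma\in S_r}(-1)^{\ell(\sigma)}\,t_{Q+\Pi_\sigma}\ .\]
Thus, at $q=1$, the greatest term of $\Theta(B_M)$ is $(-1)^{\ell(M)+\binom r2}t_{M+\Pi}$. This gives $M'=M+\Pi$ and $\epsilon=(-1)^k$, where $k=\ell(M+\Pi)-\ell(M)-\binom r2$. Finally, by (\ref{length}),
\[k=\sum_{i,j}M_{ij}\bigl(r-1-|i+j-r-1|\bigr)\equiv\sum_{i,j}M_{ij}(i+j)=2\sum_ii\nu_i\pmod 2\,,\]
so $\epsilon=1$.
\end{proof}

\begin{exam}
Take $N=1$ and $\mu=(2,2)$, so that $\nu=(1,1)$, $\gamma=s_2$ and $a=q-T_1$. The Kazhdan--Lusztig basis of $\Hnu$ is $\{1,\,q-T_3\}$. A direct computation gives
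\[\Theta(1)=qe_\mu-t_{s_2}\,,\qquad\Theta(q-T_3)=t_{s_2s_1s_3s_2}-(q+q^3)\,t_{s_2}+q^2e_\mu\ .\]
These are the elements $B_{s_2}$ and $B_{s_2s_1s_3s_2}$ computed in \cite[Example 4.7]{GPA26}.
\end{exam}

\section{The kernel in Schur--Weyl duality}\label{sec_SW}

We return to arbitrary $d\geq r=N+1$, and we extend the scalars to an arbitrary commutative $A$-algebra $R$. Let $V$ be free of rank $N$ over $R$, with $H$ acting on $V^{\otimes n}$ by (\ref{action}). The space (\ref{intro_space}) is $V^{\otimes n}e_\mu$, and $I^\mu_N$ is its annihilator in $\Hmu$. Twisting by $\iota$ to get a left action does not change this ideal, as the next proposition shows. Products of subsets of $H$ stand for their linear spans.

\subsection{A basis of $I^\mu_N$ over any ring}

We use the following consequence of H\"arterich's theorem \cite{Har99}. Over any field and for any non-zero $q$, the annihilator of $V^{\otimes n}$ in $H$ is $HaH$, and its dimension is $\sum(\dim V_\lambda)^2$, summed over the $\lambda\vdash n$ with more than $N$ rows. For the relation with the Kazhdan--Lusztig basis of $H$, see also \cite{RSS12}.

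\begin{prop}\label{prop_basis}
Over any commutative $A$-algebra, we have $I^\mu_N=e_\mu HaHe_\mu$. This ideal is free, with basis the $B_x$ such that $x\in X_{JJ}$ and $sh(x)$ has more than $N$ rows.
\end{prop}
\begin{proof}
First work over $\cZ$. Let $\cK\subset H$ be the span of the $C^\da_w$ such that $sh(w)$ has more than $N$ rows. By (\ref{dominance}) it is an ideal. It contains $a$, and its rank is the sum just mentioned. So $HaH$ and $\cK$ have the same image over every residue field of $\cZ$. As $\cK$ is a direct summand of the module $H$, Nakayama's lemma gives $\cK=HaH$.

The action therefore induces a map $H/\cK\to\End(V^{\otimes n})$ between free $\cZ$-modules of finite rank. This map is injective over every residue field, so it is split injective, and it stays injective over $R$. Hence the annihilator of $V^{\otimes n}$ over $R$ is $R\otimes\cK=HaH$.

An element of $e_\mu He_\mu$ kills $V^{\otimes n}e_\mu$ if and only if it kills $V^{\otimes n}$. So $I^\mu_N=e_\mu(R\otimes\cK)e_\mu$, and we conclude with (\ref{vanish}).
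\end{proof}

\subsection{The generator for $d=N+1$}\label{subsec_first}

Let $\tilde w$ be the involution which, for each $i\leq r/2$, exchanges the last letter of block $i$ with the first letter of block $r+1-i$, and fixes all other letters. It belongs to $X_{JJ}$, and we set $Y^\mu_N=B_{\tilde w}$. For $d=N+1$, this is the element of \cite[Definition 6.6]{GPA26}.

\begin{theo}\label{theo_main}
Let $N\geq1$, let $\mu$ be a composition with $N+1$ positive parts, and let $R$ be any commutative $A$-algebra.
\begin{enumerate}
\item[(a)] We have $X^\mu_N=Y^\mu_N$, and this element is central in $\Hmu$.
\item[(b)] The map $\Theta$ is a bijection from $\Hnu$ to $I^\mu_N$, matching the Kazhdan--Lusztig bases.
\item[(c)] The morphism $\phi:\Hmu\to\Hnu$ is surjective, and its kernel is the annihilator of $X^\mu_N$.
\item[(d)] We have $I^\mu_N=\Hmu X^\mu_N$.
\end{enumerate}
\end{theo}
\begin{proof}
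(a) It is enough to work over $A$. The unit of $\Hnu$ is $B_{\mathrm{diag}(\nu)}$, and the matrix of $\tilde w$ is $\mathrm{diag}(\nu)+\Pi$. By Proposition \ref{prop_theta}(a) and Theorem \ref{theo_KL}, $X^\mu_N=\Theta(e_\nu)=B_{\tilde w}$. Centrality is Proposition \ref{prop_theta}(c).

(b) Over $A$, the image of $\Theta$ lies in $e_\mu HaHe_\mu=I^\mu_N$. By Theorem \ref{theo_KL}, $\Theta$ thus sends the basis of $\Hnu$ injectively into the basis of Proposition \ref{prop_basis}. These bases have $\sum_{\lambda\in\Lambda}K_{\lambda^-\nu}^2$ and $\sum_{\lambda\in\Lambda}K_{\lambda\mu}^2$ elements, and the two numbers agree by (\ref{kostka}). So $\Theta$ matches the two bases, and this remains true over $R$.

(c) It is enough to prove surjectivity over $A$. Let $h_0\in\Hnu$. By (b), $\Theta$ identifies $\Hnu$ with a direct summand of the $A$-module $\Hmu$. So the linear form $\Theta(h)\mapsto c\,\tau(h_0h)$ extends to $\Hmu$. Since the trace pairing on $\Hmu$ is perfect, there is $g\in\Hmu$ with
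\[\tau(g\,\Theta(h))=c\,\tau(h_0h)\qquad\text{for all $h\in\Hnu$.}\]
By Proposition \ref{prop_theta}, the left-hand side is $c\,\tau(\phi(g)h)$. Hence $\phi(g)=h_0$. The description of the kernel over $R$ follows from $gX^\mu_N=\Theta(\phi(g))$ and (b).

(d) By (b) and (c), $I^\mu_N=\Theta(\phi(\Hmu))=\Hmu X^\mu_N$.
\end{proof}

Taking $R=\mathbb{C}(q)$ or $R=\mathbb{C}$, we obtain the three statements of \cite[Conjecture 6.11]{GPA26} and the centrality predicted in \cite[Conjecture 9.3]{CP23}.

\subsection{An arbitrary number of tensor factors}

Let $d\geq r$. If $w$ permutes the blocks and preserves the order inside each of them, conjugation by $T_w$ sends $e_\mu$ to the idempotent of the reordered composition. By Proposition \ref{prop_basis}, it also matches the kernels. So we lose nothing by assuming that \emph{$\mu$ is a partition}. Put
\[\mu'=(\mu_1,\dots,\mu_r)\qquad\text{and}\qquad m=\mu_1+\dots+\mu_r\ .\]
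We have $e_\mu=e_{\mu'}e''$, where the idempotent $e''$ of the remaining blocks commutes with $H(S_m)$. So $g\mapsto ge''$ is a morphism of algebras $H^{\mu'}\to\Hmu$. Since $\gamma$ and $\tilde w$ lie in $S_m$, Theorem \ref{theo_main} gives
\[X^\mu_N=X^{\mu'}_Ne''=Y^\mu_N\ .\]

The next lemma moves the antisymmetriser from the first $r$ blocks to any other $r$ blocks. Its proof uses the action of $U_q(gl_d)$ on $U^{\otimes n}$, as in Howe duality.

\begin{lemm}\label{lemm_move}
If $\mu$ is a partition, then $e_\mu Ha=\Hmu PH'$ over any commutative $A$-algebra.
\end{lemm}
\begin{proof}
By (\ref{Ph}), the right-hand side corresponds to the $\End_H(U_\mu)$-submodule $\mathcal{N}$ of $U_\mu a$ generated by $\omega\otimes U_\nu$. By (\ref{Ua}), we must show that $\mathcal{N}$ contains $\omega_\Sigma\otimes U_{\mu-1_\Sigma}$ for all $\Sigma$. Every $\Sigma$ is reached from $\{1,\dots,r\}$ by steps replacing an element $i$ by $i+1$. So assume the claim for $\Sigma$, with $i\in\Sigma$ and $i+1\notin\Sigma$, and let $\Sigma'$ be the result of this step.

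Define operators on $U$ by $Eu_{i+1}=u_i$, $Fu_i=u_{i+1}$, $Ku_i=qu_i$ and $Ku_{i+1}=q^{-1}u_{i+1}$. All other basis vectors are killed by $E$ and $F$ and fixed by $K$. Extend them to tensor powers by
\[E\mapsto E\otimes K+1\otimes E\,,\qquad F\mapsto F\otimes1+K^{-1}\otimes F\,,\qquad K\mapsto K\otimes K\ .\]
These operators commute with the Hecke algebra, and $EF-FE$ acts on $U_\alpha$ by $[\alpha_i-\alpha_{i+1}]$ \cite{Jim86}. In particular $FE$ preserves $\mathcal{N}$, and we have $E\omega_\Sigma=0$, $F\omega_\Sigma=\omega_{\Sigma'}$ and $K\omega_\Sigma=q\,\omega_\Sigma$. For $v\in U_{\mu-1_\Sigma}$, this gives
\[FE(\omega_\Sigma\otimes v)=\omega_{\Sigma'}\otimes Ev+q^{-1}\omega_\Sigma\otimes FEv\ .\]
Hence $\omega_{\Sigma'}\otimes Ev\in\mathcal{N}$. It remains to show that $E:U_{\mu-1_\Sigma}\to U_{\mu-1_{\Sigma'}}$ is onto.

Let $v'\in U_{\mu-1_{\Sigma'}}$. Its weight has entries $\mu_i$ and $\mu_{i+1}-1$ in positions $i$ and $i+1$. So $E^{\mu_{i+1}}v'=0$, and the commutation relation gives, for $0\leq j<\mu_{i+1}$,
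\[EF^{j+1}E^jv'=F^{j+1}E^{j+1}v'+[j+1]\,[\mu_i-\mu_{i+1}+j+1]\,F^jE^jv'\ .\]
Since $\mu_i\geq\mu_{i+1}$, both integers in brackets lie between $1$ and $\mu_i$. The coefficient is therefore a unit of $A$. By descending induction on $j$, each $F^jE^jv'$ lies in $E(U_{\mu-1_\Sigma})$. The case $j=0$ is what we need.
\end{proof}

If $R$ is a field, its quantum characteristic $p$ is the least positive integer with $[p]=0$, or $\infty$ if there is none. For finite $p$, we have $[k]=0$ exactly when $p$ divides $k$. The algebra $\Hmu$ is defined over the field when $p>\mu_1$.

\begin{theo}\label{theo_alld}
Let $\mu$ be a partition with $d\geq N+1$ parts, let $m=\mu_1+\dots+\mu_{N+1}$, and let $R$ be a commutative $A$-algebra.
\begin{enumerate}
\item[(a)] The two-sided ideal $I^\mu_N$ is generated by $\Theta(\Hnu)$.
\item[(b)] If $[m]!$ is invertible in $R$, it is generated by the single element $X^\mu_N=Y^\mu_N$.
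\item[(c)] Suppose that $d\geq N+2$, and that $R$ is a field whose quantum characteristic $p$ divides $m$ and exceeds $N+1$. Then $X^\mu_N$ does not generate $I^\mu_N$. This applies to $p=m$ whenever $\mu\neq(1,\dots,1)$.
\end{enumerate}
\end{theo}
\begin{proof}
(a) By Proposition \ref{prop_basis} and Lemma \ref{lemm_move},
\begin{equation}\label{IP}
I^\mu_N=\Hmu\,P\,He_\mu=\Hmu\,e_\mu T_\gamma\,(aHe_\mu)\ .
\end{equation}
Applying $\iota$ to the lemma gives $aHe_\mu=aH'T_{\gamma^{-1}}e_\mu\Hmu$. Substituting this in (\ref{IP}) gives $I^\mu_N=\Hmu\,\Theta(\Hnu)\,\Hmu$.

(b) Apply Section \ref{sec_typeA} to $\mu'$. Let $P'$, $\phi$, $\Lambda$ and $\kappa_\lambda$ be the corresponding objects, so that $P=P'e''$. Put $f(z)=\prod_{\lambda\in\Lambda}(z-\kappa_\lambda)\in A[z]$. By Proposition \ref{prop_eigen}, we have $f(\phi(X^{\mu'}_N))=0$ over $\mathbb{Q}(q)$, hence over $A$. So $f(X^{\mu'}_N)P'=0$, and multiplying by $e''$ gives
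\[f(X^\mu_N)\,P=0\ .\]
For $\lambda\in\Lambda$, the integers $\lambda_i+r-i$ are hook lengths of a partition of $m$, so they lie between $1$ and $m$. Thus $f(0)$ is a unit of $R$, and $P\in X^\mu_N\Hmu P$. Since $PHe_\mu\subset\Hmu$, Formula (\ref{IP}) gives $I^\mu_N\subset\Hmu X^\mu_N\Hmu$. The reverse inclusion holds by Proposition \ref{prop_basis}.

(c) Let $\eta$ be the hook partition of $n$ with $d$ rows. There is exactly one semistandard tableau of shape $\eta$ and weight $\mu$. So $\chi_\eta$ restricts to a one-dimensional representation $\chi$ of $\Hmu$ over $\mathbb{Q}(q)$. As $V_\eta$ is defined over $\cZ$, the morphism $\chi$ is defined over $A$, and we can specialise it to $R$.

Let $s\in\{r,r+1\}$. In this tableau, the entries at most $s$ fill the hook $\rho$ with $s$ rows and $\mu_1+\dots+\mu_s$ boxes. By the Pieri rule, $H^{(\mu_1,\dots,\mu_s)}$ acts on $e_\mu V_\eta$ through its irreducible representation labelled by $\rho$. Formula (\ref{kappa}) then gives, in $A$,
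\[\chi(X^\mu_N)=\frac{[m]\,[r-1]!}{[\mu_1]\cdots[\mu_r]}\,,\qquad
\chi(X^\mu_{N+1})=\frac{[m+\mu_{r+1}]\,[r]!}{[\mu_1]\cdots[\mu_{r+1}]}\ .\]
In $R$, the first value is zero because $p$ divides $m$. The second is non-zero because $r<p$ and $0<\mu_{r+1}<p$. So $X^\mu_{N+1}$ is not in the ideal generated by $X^\mu_N$. It does belong to $I^\mu_N$, since the antisymmetriser on $r+1$ letters is a multiple of $a$.

For the last claim, we always have $m>\mu_1$, and $m>N+1$ as soon as $\mu_1\geq2$.
\end{proof}

Part (b) contains the generation conjecture of \cite{CP23} for any number of tensor factors. With the surjectivity onto the centraliser proved in \cite{CP23}, it gives the following.

\begin{coro}
Over $\mathbb{C}(q)$, for every $N\geq1$ and every partition $\mu$ with $d>N$ parts,
\[\End_{U_q(gl_N)}\bigl(S_q^{\mu_1}V\otimes\dots\otimes S_q^{\mu_d}V\bigr)\ \cong\ \Hmu/\Hmu Y^\mu_N\Hmu\ .\]
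\end{coro}

\begin{exam}
The smallest case of Theorem \ref{theo_alld}(c) is $N=1$ and $\mu=(2,1,1)$, for instance with $q=1$ in characteristic $3$. The representation $\chi$ sends $e_\mu s_2e_\mu$ to $-1/2=1$ and $e_\mu s_3$ to $-1$. So it kills $X^\mu_1=e_\mu(1-s_2)e_\mu$, but not the element $e_\mu(1-s_3)$ of $I^\mu_1$.
\end{exam}

\begin{rema}
For $\mu=(k,\dots,k)$, Theorem \ref{theo_alld}(b) requires $p>(N+1)k$ whatever the value of $d$, whereas semisimplicity of $H(S_n)$ requires $p>dk$. For $d\geq N+2$ and $\mu_1<p<m$, Proposition \ref{prop_basis} and Theorem \ref{theo_alld}(a) still describe the kernel, but we have not classified the cases in which $X^\mu_N$ alone generates it.
\end{rema}

\end{document}
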